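\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newcommand{\nog}{{\mathfrak n}}
\newcommand{\mog}{{\mathfrak m}}
\newcommand{\bog}{{\mathfrak b}}
\newcommand{\uog}{{\mathfrak u}}
\newcommand{\pog}{{\mathfrak p}}
\newcommand{\AC}{{\cal A}}
\newcommand{\CC}{{\cal C}}
\newcommand{\DC}{{\cal D}}
\newcommand{\LC}{{\cal L}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\wt}{\mathop{\mathrm{wt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}.}
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof}.\ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The algebra of coadjoint invariants of a regular factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\S 0. Introduction}

The polynomial invariants of the coadjoint representation of a nilpotent Lie group separate the orbits in general position, and they form an algebra isomorphic to the centre of the enveloping algebra~\cite{Dix}. The field of fractions of this algebra is purely transcendental. The algebra itself is much less accessible, since Hilbert's finiteness theorem does not apply to unipotent groups. For the unitriangular group it is generated by the corner minors~\cite{K}.

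A regular factor $\LC$ is a quotient of the unitriangular Lie algebra $\mathfrak{ut}(n,K)$ by an ideal spanned by matrix units. Let $L$ be the corresponding group. A.N.~Panov proved that the field $K(\LC^*)^L$ is freely generated by the highest coefficients $P_\xi$ of certain minors of the characteristic matrix \cite[Theorem 3.20]{P}. These minors belong to the class which he called extremal. He conjectured that the highest coefficients of all extremal minors generate the algebra $\AC=K[\LC^*]^L$ \cite[Conjecture 2.6]{P}.

In this paper we pass from the field to the algebra. Statements 1)--3) hold for every regular factor.

\smallskip
1) Each $P_\xi$ has a distinguished irreducible factor, and every invariant is a Laurent polynomial in these factors. We determine exactly which Laurent polynomials occur, in terms of one explicit integer matrix (theorem 4.2). The answer means that $\AC$ is an upper cluster algebra with non-inverted frozen variables.

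2) The algebra $\AC$ is finitely generated and Gorenstein, and it has rational singularities (theorem 5.1).

3) Outside an explicit hypersurface, the coadjoint orbits have a smooth cross-section which meets each of them exactly once (theorem 3.4).

4) Panov's conjecture is false for every $n\geq 9$ (theorem 6.1).

\smallskip
Our proof of 2) gives no bound for the degrees of generators, and we do not decide the conjecture for $n\leq 8$.

In \S 1 we obtain the $P_\xi$ by Gaussian elimination over power series. In \S 2 we introduce the main tool, a non-symmetric biderivation of $\AC$. The cross-section is constructed in \S 3, and statements 1), 2), 4) are proved in \S\S 4--6.

Besides \cite{P,P1}, the following works are close to ours. Li, Li and Lu \cite{LLL} use lowest terms of cluster variables to construct integrable systems on duals of Lie algebras and to compute indices. Fei \cite{Fei} proved that the semi-invariants of triple flag quivers form upper cluster algebras. The idea of recovering exchange relations from prime elements with log-canonical brackets comes from \cite{GSV,GY}. The use of the minimal model program in \S 5 follows the known relation between affine log Calabi--Yau varieties and log Fano varieties, cf.~\cite{GHKK,EFMS}. The polynomial of \S 6 was suggested by the generators of the tensor product algebra of $\mathrm{SL}_4$, see \cite[\S 4]{HTW}.

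Let $K$ be a field of characteristic zero. All our objects are defined over $\mathbb Q$, and taking invariants commutes with field extension, so in the proofs we assume $K=\mathbb C$. The algebra $\nog=\mathfrak{ut}(n,K)$ has the basis $y_{ij}$, $i>j$. Let $\LC=\nog/\mog\ne0$, where the ideal $\mog$ is spanned by the $y_{ij}$ with $(i,j)\in M$. Let $h(j)$ be the greatest $i\in[j,n]$ with $(i,j)\notin M$, and put $h(0)=0$. The function $h$ is nondecreasing. Let $\Phi$ be the $n\times n$ matrix with entries $y_{ij}$ for $j<i\leq h(j)$ and zeros elsewhere.

We identify a point of $\LC^*$ with the value of $\Phi$ at it (this is the transpose of the convention in \cite{P}). Let $\bog$ and $\uog$ be the spaces of upper and strictly upper triangular matrices, let $U=1+\uog$, and put
$$H=\LC^*\oplus\bog=\{x:~x_{ij}=0\mbox{ for }i>h(j)\}.$$
Then $\bog H\bog\subset H$, and the coadjoint action becomes the action
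$$u\cdot x=uxu^{-1}\bmod\bog$$
of $U$ on $\LC^*=H/\bog$. Functions on $\LC^*$ are regarded as functions on $H$ that are constant along $\bog$. Since $U$ is unipotent, every factor of a nonzero invariant is invariant, and so are the numerator and denominator of a rational invariant in lowest terms. In particular, $\AC$ is factorial.

We give $y_{ij}$ the weight $\eps_j-\eps_i\in\mathbb Z^n$ and identify the root $(i,j)$ with this weight. The word ``homogeneous'' refers to this grading, and $(\,,\,)$ is the standard scalar product. We write $e_i$ for the standard basis columns and $e_i^*$ for the dual rows. The span of $e_1,\ldots,e_j$ over the current ring of scalars is denoted by $V_j$.

\section*{\S 1. Diagram and extremal minors}

Order the roots $(i,l)\notin M$, $i>l$, by columns from left to right, and from bottom to top within a column. We write $\eta\succ\xi$ if $\eta$ comes before $\xi$, and then say that $y_\eta$ \emph{precedes} $y_\xi$.

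Run through the roots in this order, keeping a permutation $w$ which at first is the identity. If the current root $\xi=(i,l)$ satisfies $w(i)>w(l)$, mark it and exchange the values $w(i)$ and $w(l)$. Denote the resulting permutation by $w_\xi$. Let $w^{[l]}$ be the permutation obtained after the first $l$ columns, and let $S=\{\xi_1\succ\ldots\succ\xi_s\}$ be the set of marked roots. By \cite[Theorem 1.7]{P}, these are the places of the symbol $\otimes$ in Panov's diagram $\DC_\LC$.

\st{Theorem 1.1} (\cite{P1}, see \cite[Theorem 1.2]{P}.) \emph{A generic coadjoint orbit has codimension $s$ in $\LC^*$, and $K(\LC^*)^L$ has transcendence degree $s$.}

\medskip
For $\xi=(k,l)\in S$ put $a=w_\xi(l)$ and
$$I=[a,n]\setminus\{i>l:~w_\xi(i)>a\},\qquad J=\{j\leq l:~w_\xi(j)\geq a\}.\eqno(1.1)$$
These are the rows and columns of \cite[Definition 3.8]{P}, written uniformly. The polynomial $P_\xi$ is the highest coefficient in $\lambda$ of the corresponding minor of $\Phi-\lambda 1$. Up to sign, it is the lowest coefficient in $t$ of the same minor of $1+t\Phi$.

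\st{Example 1} Let $n=6$ and $(h(1),\ldots,h(6))=(3,5,5,6,6,6)$. Then
$$\DC_\LC=\begin{array}{|c|c|c|c|c|c|}
\hline &&&&&\phantom{+}\\
\hline +&&&&&\\
\hline \otimes&-&&&&\\
\hline \bullet&+&\otimes&&&\\
\hline \bullet&\otimes&\otimes&-&&\\
\hline \bullet&\bullet&\bullet&\otimes&\otimes&\\
\hline\end{array}\,,\qquad
\Phi=\begin{pmatrix}
0&0&0&0&0&0\\ y_{21}&0&0&0&0&0\\ y_{31}&y_{32}&0&0&0&0\\
0&y_{42}&y_{43}&0&0&0\\ 0&y_{52}&y_{53}&y_{54}&0&0\\ 0&0&0&y_{64}&y_{65}&0
\end{pmatrix},$$
and $\xi_1,\ldots,\xi_6$ are $(3,1)$, $(5,2)$, $(5,3)$, $(4,3)$, $(6,4)$, $(6,5)$.

\st{Lemma 1.2} \emph{Let $g=1+t\Phi$, $1\leq l\leq n$ and $\sigma=w^{[l-1]}$. There are rows $\psi_l,\ldots,\psi_n$, whose entries are rational functions of $t$ and of the variables in the first $l-1$ columns, regular at $t=0$, such that\\
a) $\psi_i$ vanishes on $gV_{l-1}$;\\
b) $\psi_i\equiv e_i^*\pmod t$ on $V_i$;\\
c) the first nonzero coordinate of $\psi_i$ has number $\sigma(i)$;\\
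d) $\psi_i=e_i^*$ for $i>h(l-1)$.}

\pf For $l=1$ take $\psi_i=e_i^*$. Suppose that the rows are constructed for some $l$, and put $\gamma_i=\psi_ige_l$. By b) and d),
$$\gamma_i=\begin{cases}1+O(t),&i=l,\\ t(y_{il}+\ldots)+O(t^2),&l<i\leq h(l),\\ 0,&i>h(l),\end{cases}\eqno(1.2)$$
where the dots stand for a rational function of the variables preceding $y_{il}$.

For $l<i\leq h(l)$, let $i'$ be the element of $\{l\}\cup(i,h(l)]$ at which $\sigma$ is greatest. When the root $(i,l)$ is examined, the current value of $w(l)$ is $\sigma(i')$. Hence $(i,l)\in S$ if and only if $\sigma(i)>\sigma(i')$, and $w^{[l]}(i)=\min\{\sigma(i),\sigma(i')\}$. Put
$$\psi_i'=\psi_i-(\gamma_i/\gamma_{i'})\psi_{i'},$$
and put $\psi'_i=e_i^*$ for $i>h(l)$. The ratio $\gamma_i/\gamma_{i'}$ is nonzero and regular at $t=0$, and it is $O(t)$ if $i'=l$. Therefore the rows $\psi'_i$ satisfy a)--d) for $l+1$. $\Box$

\medskip
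For $\xi=(k,l)\in S$, let $z_\xi$ be the coefficient of $t$ in $\gamma_k$. Thus $z_\xi-y_\xi$ depends only on the variables preceding $y_\xi$. Note that $a=w_\xi(l)=\sigma(k)$.

An \emph{arc} over a commutative $K$-algebra $R$ is a matrix $g\in H\otimes R[[t]]$ of the form $g=1+tx+O(t^2)$. Its \emph{velocity} is $x\bmod\bog$. The Gauss decomposition of an arc has the form
$$g=(1+tx(t))\,b,\qquad x(t)\in\LC^*\otimes R[[t]],\quad b\in 1+t\,\bog\otimes R[[t]],\eqno(1.3)$$
and $x(0)$ is the velocity.

\st{Lemma 1.3} \emph{For $\xi=(k,l)\in S$ there is a nonzero $q\in K[\LC^*]$ with the following property. Let $g$ be an arc with velocity $x$ such that $q(x)$ is invertible. Then there is a row $\psi$ over $R[[t]]$ such that
$$\psi V_{a-1}=0,\qquad \psi gV_{l-1}=0,\qquad \psi\equiv e_k^*\!\!\pmod t\ \mbox{ on }V_k.\eqno(1.4)$$
Every such row satisfies $\psi ge_l=tz_\xi(x)+O(t^2)$.}

\pf Choose $q$ so that the entries of the $\psi_i$ lie in $K[\LC^*][q^{-1}][[t]]$, and so that the first nonzero entry of each $\psi_i$ is a power of $t$ times a unit of this ring. By (1.3) we may assume that $g=1+tx(t)$. Substitute $x(t)$ for $\Phi$. The rows $\psi_l,\ldots,\psi_n$ become a basis of the annihilator of $gV_{l-1}$, because they are a basis modulo $t$. The row $\psi_k$ satisfies (1.4).

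Let $\psi=\sum\nu_i\psi_i$ satisfy (1.4). By c), $\nu_i=0$ whenever $\sigma(i)<a$. Since $\xi\in S$, each remaining index satisfies $l<i\leq k$ or $i>h(l)$. By b), modulo $t$ we have $\nu_i\equiv0$ for $i<k$ and $\nu_k\equiv1$. Now apply (1.2). $\Box$

\st{Proposition 1.4} \emph{The functions $z_\xi$, $\xi\in S$, are invariant and freely generate $K(\LC^*)^L$. Moreover, $P_\xi=Q_\xi z_\xi$, where $Q_\xi=\partial P_\xi/\partial y_\xi\neq0$ depends only on the variables preceding $y_\xi$.}

\pf If $\psi$ satisfies (1.4) for $g$, and $u\in U$, then $\psi u^{-1}$ satisfies (1.4) for the arc $ugu^{-1}$. Also $\psi gu^{-1}e_l=\psi ge_l$. Hence $z_\xi$ is invariant. The $z_\xi$, together with the $y_\eta$ for $\eta\notin S$, freely generate $K(\LC^*)$. So the field generated by the $z_\xi$ is algebraically closed in $K(\LC^*)$, and by theorem 1.1 it equals $K(\LC^*)^L$.

Now let $g=1+t\Phi$ and $I'=\{i\geq l:\sigma(i)>a\}$. In (1.1) we have
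$$I=[a,n]\setminus I',\qquad J=\{l\}\cup\{j<l:\sigma(j)>a\}.$$
Since $\sigma(i)\leq i$ for $i\geq l$, we have $I'\subset[a,n]$, and therefore $|I|=|J|$. For $j<l$, the number $\sigma(j)$ is the greatest element of $[1,h(j)]\setminus\{\sigma(1),\ldots,\sigma(j-1)\}$. So if $j<l$ and $j\notin J$, then $h(j)<a$, and the $j$th column of $g$ vanishes in the rows $I$.

It follows that the left kernel of the submatrix $g_{I,J\setminus l}$ consists of the rows that vanish on $V_{a-1}$, on $gV_{l-1}$ and on the $e_m$ with $m\in I'$. By b) and c), this kernel is spanned by a single row $\psi=\psi_k+\sum_{i\in I'}\nu_i\psi_i$. Its coefficients $\nu_i$ are regular at $t=0$, and they vanish there for $i<k$. So $\psi$ satisfies (1.4).

The cofactors of the last column of $g_{I,J}$ therefore form the row $\nu\psi$, where $\nu\ne0$ depends only on $t$ and the first $l-1$ columns. Thus $\det g_{I,J}=\nu\,(tz_\xi+O(t^2))$. Comparing lowest coefficients completes the proof. $\Box$

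\st{Definition 1.5} Put $z_i=z_{\xi_i}$. Let $f_i$ be the irreducible factor of $P_{\xi_i}$ that involves $y_{\xi_i}$; equivalently, $f_i$ is the numerator of $z_i$. Order monomials lexicographically, each variable being greater than those preceding it, and normalize $f_i$ to have leading coefficient $1$.

\medskip
The $f_i$ are pairwise non-proportional homogeneous invariants, and $z_i$ is homogeneous of weight $\xi_i$.

\section*{\S 2. A pairing of invariants}

For a rational function $F$ on $\LC^*$, let $\nabla F\in\uog$ be the matrix with $\partial F/\partial y_{ij}$ in the place $(j,i)$. Then $dF(v)=\Tr(\nabla F\,v)$ for $v\in H$. For $x\in H$ put
$$\uog_x=\{\alpha\in\uog:~[x,\alpha]\in\bog\}.$$
This is the stabilizer of $x\bmod\bog$. It is also the set of $\alpha\in\uog$ orthogonal to $[\uog,x]$ under the trace form. So $F$ is invariant if and only if $\nabla F(x)\in\uog_x$ wherever $F$ is defined. If $F$ has weight $\mu$, Euler's formula gives
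$$[x,\nabla F]_{mm}=-\mu_mF,\qquad 1\leq m\leq n.\eqno(2.1)$$
For $\alpha,\beta\in\uog_x$ put
$$\kappa_x(\alpha,\beta)=\Tr(\alpha[x,\beta]x)=\Tr(\beta x[\alpha,x]).\eqno(2.2)$$
The matrices $[x,\beta]x$ and $x[\alpha,x]$ lie in $H$. Hence $\kappa_x(\alpha,\beta)$ depends only on the classes of $\alpha$ and $\beta$ modulo $H^\perp$.

\st{Definition 2.1} For rational invariants $F,G$ put $\langle F,G\rangle(x)=\kappa_x(\nabla F,\nabla G)$.

\st{Lemma 2.2} \emph{The pairing $\langle\,,\,\rangle$ takes values in $K(\LC^*)^L$, is a derivation in each argument, and maps $\AC\times\AC$ to $\AC$. For homogeneous $F$ and $G$,}
$$\langle F,G\rangle+\langle G,F\rangle=(\wt F,\wt G)\,FG.\eqno(2.3)$$

\pf Put $\alpha=\nabla F(x)$ and $\beta=\nabla G(x)$. The gradient of an invariant is $U$-equivariant modulo $H^\perp$, so $\langle F,G\rangle$ is invariant under conjugation by $U$. The one-parameter group generated by $\beta$ fixes $x$ modulo $\bog$, so it fixes $\alpha$ modulo $H^\perp$. That is, $[\beta,\alpha]\in H^\perp$.

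Let $b\in\bog$. Using $\Tr(\uog\bog)=0$ and $\beta x\equiv x\beta\pmod\bog$, we get
$$\kappa_{x+b}(\alpha,\beta)-\kappa_x(\alpha,\beta)=\Tr(\alpha b\beta x)-\Tr(\alpha\beta bx)=\Tr([\beta,\alpha]bx)=0.$$
Thus $\langle F,G\rangle$ is an invariant function on $\LC^*$. The derivation property and the polynomiality are clear from the definition. Finally,
$$\kappa_x(\alpha,\beta)+\kappa_x(\beta,\alpha)=\Tr([x,\alpha][x,\beta]).$$
Both commutators are upper triangular, so (2.3) follows from (2.1). $\Box$

\medskip
To compute the pairing we use the dual numbers $K[\theta]$, $\theta^2=0$. Let $g=1+tx$ and $\alpha\in\uog_x$. The matrix
$$\rho=[x,\alpha]+t^{-1}\alpha=t^{-1}g\alpha-\alpha x$$
is upper triangular, and direct multiplication gives
$$g':=1+t\bigl(x+\theta[x,\alpha]x\bigr)=(1+\theta\rho)\,g\,(1-\theta t^{-1}\alpha).\eqno(2.4)$$
If $\alpha=\nabla F(x)$, then an invariant $G$ takes the value $G(x)+\theta\langle G,F\rangle(x)$ at the velocity of the arc $g'$.

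Let $\Gamma$ be the upper unitriangular $s\times s$ matrix with $\Gamma_{ij}=(\xi_i,\xi_j)$ for $i<j$.

\st{Proposition 2.3} \emph{For all $i,j$ we have $\langle z_i,z_j\rangle=\Gamma_{ij}z_iz_j$.}

\pf By (2.3) it suffices to show that $\langle z_\xi,F\rangle=0$ whenever $\xi=(k,l)\in S$ and the invariant $F$ depends only on the variables preceding $y_\xi$. Take a generic $x$ and put $\alpha=\nabla F(x)$. Then
$$\alpha V_n\subset V_l,\qquad \alpha V_k\subset V_{l-1}.$$
Let $\psi$ satisfy (1.4) for $g=1+tx$. On $V_l$, both $\psi$ and $\psi g$ are $O(t)$. Hence $\psi\alpha=O(t)$, and the row $t^{-1}\psi g\alpha$ is regular at $t=0$. This row also vanishes on $V_k$. Therefore $\psi\rho$ is regular, and it vanishes on $V_k$ modulo $t$.

By (2.4), the row $\psi'=\psi(1-\theta\rho)$ satisfies (1.4) for $g'$, and
$$\psi'g'e_l=\psi g(e_l-\theta t^{-1}\alpha e_l)=\psi ge_l.$$
By lemma 1.3, $z_\xi$ takes the same value at the velocities of $g$ and $g'$. $\Box$

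\st{Proposition 2.4} \emph{Each $f_j$ is the product of $z_j$ and a monomial in $f_1,\ldots,f_{j-1}$, and}
$$\AC[(f_1\cdots f_s)^{-1}]=K[f_1^{\pm1},\ldots,f_s^{\pm1}].$$

\pf Put $K_j=K(z_1,\ldots,z_j)$, $\CC_j=K[z_1^{\pm1},\ldots,z_j^{\pm1}]$ and $\AC_j=\AC\cap K_j$. A rational invariant belongs to $K_{j-1}$ exactly when it depends only on the variables preceding $y_{\xi_j}$. We prove by induction on $j$ the claim about $f_j$, together with the equality $\AC_j[(f_1\cdots f_j)^{-1}]=\CC_j$.

Let $R=\AC_j[(f_1\cdots f_{j-1})^{-1}]$. By induction, $R\cap K_{j-1}=\CC_{j-1}$. An element of $R$ is a polynomial in $y_{\xi_j}$, so it belongs to $K_{j-1}[z_j]$. Its leading coefficients with respect to $z_j$ and to $y_{\xi_j}$ coincide, so they lie in $\CC_{j-1}$.

Write $\partial_i=z_i\,\partial/\partial z_i$. By lemma 2.2, for $i<j$ the derivations
$$z_i^{-1}\langle\,\cdot\,,z_i\rangle=\sum_{k\leq i}\Gamma_{ki}\partial_k$$
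preserve $R$. Hence so do $\partial_1,\ldots,\partial_{j-1}$.

Consider all elements $Qz_j+T$ of $R$ with $Q,T\in K_{j-1}$. Their coefficients $Q$ form an ideal of $\CC_{j-1}$, which is nonzero because $f_j\in R$. This ideal is stable under $\partial_1,\ldots,\partial_{j-1}$. It therefore contains a monomial, and so it contains $1$.

Thus $z_j+T\in R$ for some $T\in K_{j-1}$. For $i<j$ we get $\partial_iT\in R\cap K_{j-1}=\CC_{j-1}$. So $T$ has no poles on the torus $\mathrm{Spec}\,\CC_{j-1}$. Hence $T\in\CC_{j-1}$ and $z_j\in R$. In particular, the denominator of $z_j$ is a monomial in $f_1,\ldots,f_{j-1}$. Subtracting leading terms, we obtain $R=\CC_{j-1}[z_j]$, and so $R[f_j^{-1}]=\CC_j$. $\Box$

\section*{\S 3. Cross-section of coadjoint orbits}

For $1\leq i\leq n$, let $j(i)$ be the greatest $j\geq0$ with $h(j)<i$, and put $k(i)=i-1-j(i)\geq0$. The function $h(m)-m$ is at least $k(i)$ at $m=j(i)+1$. It vanishes at $m=n$ and decreases by at most one at each step. Let $\tau(i)$ be the least $m>j(i)$ with $h(m)-m=k(i)$.

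The map $\tau$ is a permutation of $[1,n]$. Indeed, suppose that $\tau(i)=\tau(i')$ with $i<i'$. Then $k(i)=k(i')$, so $j'=j(i')$ exceeds $j(i)$. But $h(j')-j'\leq k(i')$, whence $\tau(i)\leq j'<\tau(i')$, a contradiction.

A matrix $g\in H$ induces a map
$$V_{\tau(i)}/V_{j(i)}\longrightarrow V_{h(\tau(i))}/V_{i-1}\eqno(3.1)$$
between spaces of equal dimension. Let $D_i(g)$ be its determinant. If $g$ is multiplied on either side by an upper triangular matrix, then $D_i(g)$ is multiplied by the product of the corresponding diagonal entries.

The minor $D_i(1+t\Phi)$ is nonzero. For $k(i)=0$ it equals $1$. For $k(i)>0$ its diagonal entries are the $ty_{m+k(i),m}$, and their product does not cancel. Let $t^{d_i}p_i$ be the lowest term of this minor, and put
$$p=p_1\cdots p_n,\qquad \LC^*_p=\{x\in\LC^*:~p(x)\neq0\}.$$

\st{Lemma 3.1} \emph{For an arc $g$ with velocity $x$ we have $D_i(g)=t^{d_i}(p_i(x)+O(t))$. The polynomial $p$ is invariant. There is $\chi\in\mathbb Z^n$ such that $\langle F,p\rangle=(\chi,\wt F)\,Fp$ for every homogeneous rational invariant $F$.}

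\pf The first claim follows from (1.3). Since $D_i(ugu^{-1})=D_i(g)$ for $u\in U$, it implies the second. Let $F$ have weight $\mu$, and apply $D_i$ to (2.4) with $\alpha=\nabla F(x)$. By (2.1),
$$\langle p_i,F\rangle=-(\mu_i+\ldots+\mu_{h(\tau(i))})\,p_iF.$$
It remains to use (2.3) and the Leibniz rule. $\Box$

\medskip
Call two arcs $g,g'$ over $R$ \emph{equivalent} if $ug=g'b$, where $u\in U(R[[t]])$ and $b$ is upper triangular. Their velocities are then related by $x'=u(0)\cdot x$. Call an upper unitriangular matrix $C$ \emph{reduced} if $C_{mi}=0$ for $m\leq j(i)$ and $C_{mi}\in t^{-1}R[t^{-1}]$ for $j(i)<m<i$. In the next two lemmas, $p$ is assumed to be invertible at the velocity of every arc considered.

\st{Lemma 3.2} \emph{For an arc $g$ there are $u\in U(R[[t]])$ and a reduced matrix $C$ such that, over $R((t))$,
$$uCe_i\in gV_{\tau(i)},\qquad 1\leq i\leq n.\eqno(3.2)$$
The matrix $C=C(g)$ is unique, and $u=u(g)$ can be chosen compatibly with homomorphisms of $R$. Two arcs $g,g'$ are equivalent if and only if $C(g)=C(g')$. In this case $u(g')u(g)^{-1}$ realizes the equivalence.}

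\pf By lemma 3.1, the map (3.1) is invertible over $R((t))$. Hence there is a vector $v_i\in gV_{\tau(i)}$ with $v_i\equiv e_i\pmod{V_{i-1}}$, and it is unique modulo $gV_{j(i)}$. Let $u_i$ be the columns of $u$. Condition (3.2) reads
$$(u_i-e_i)+\sum_{j(i)<m<i}C_{mi}u_m\equiv v_i-e_i\pmod{gV_{j(i)}}.\eqno(3.3)$$
Suppose that $u_1,\ldots,u_{i-1}$ have been chosen. The $u_m$ with $j(i)<m<i$ form a basis of $V_{i-1}/gV_{j(i)}$ over $R[[t]]$, as one sees modulo $t$. Expand $v_i-e_i$ in this basis, with coefficients in $R((t))$. Then (3.3) says that the polar parts of the coefficients are the $C_{mi}$, and the regular parts are the coordinates of $u_i-e_i$. We take for $u_i-e_i$ the combination of the $u_m$ with these coordinates.

The same argument shows, by induction on $i$, that the $C_{mi}$ and the class of $u_i$ modulo $gV_{j(i)}$ are the same for all solutions of (3.2). Here we use that $j(m)\leq j(i)$ for $m<i$. Uniqueness implies that equivalent arcs have the same $C$.

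Conversely, since $\tau$ is a permutation, $u^{-1}gV_m$ is spanned over $R((t))$ by the $m$ columns $Ce_i$ with $\tau(i)\leq m$. So if $C(g)=C(g')$, then the matrix $g'^{-1}u(g')u(g)^{-1}g$ is upper triangular. $\Box$

\st{Lemma 3.3} \emph{The matrix $C(g)$ depends only on the velocity of $g$.}

\pf By (1.3) we may take $g=1+tx+t^2x_2+\ldots$ with $x,x_2,\ldots\in\LC^*\otimes R$. Put $g'=1+tx$. The coefficients of $C(g)-C(g')$ are universal polynomials in $p(x)^{-1}$ and the entries of $x,x_2,\ldots$ It therefore suffices to prove that $g$ and $g'$ are equivalent when $R=K$ and $(x,x_2)$ lies in a dense open set.

The equation $(1+\gamma)g=g'(1+b)$ means that $\gamma g-g'b=g'-g$. So it is enough to show that the image of the $K[[t]]$-linear map
$$\uog[[t]]\oplus\bog[[t]]\to H[[t]],\qquad(\gamma,b)\mapsto\gamma g-g'b,$$
contains $t^2H[[t]]$. The image contains an element $t^2v+O(t^3)$ in each of the following cases:
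$$\begin{array}{lll}
v\in\bog: &\gamma=0, & b=-t^2v;\\
v=[\beta,x],\ \ \beta\in\uog: &\gamma=t\beta,& b=t\beta;\\
v=\alpha x_2-x[\alpha,x],\ \ \alpha=\nabla z_i(x):\quad &\gamma=\alpha,& b=\alpha+t[\alpha,x].
\end{array}$$
By theorem 1.1, for generic $x$ the vectors of the first two kinds span the common kernel of $dz_1,\ldots,dz_s$ in $H$. When $x_2=0$, formula (2.2) shows that $dz_k$ takes the value $-\langle z_i,z_k\rangle(x)$ on the $i$th vector of the third kind. By proposition 2.3, these values form a nonsingular matrix. Hence for generic $(x,x_2)$ the vectors $v$ span $H$, and Nakayama's lemma completes the proof. $\Box$

\medskip
For $x\in\LC^*_p$, let $u_0(x)\in U$ be the value of $u(1+tx)$ at $t=0$, and put
$$\pi(x)=u_0(x)^{-1}\cdot x.$$
Both maps are regular on $\LC^*_p$, by lemma 3.2 applied to $R=K[\LC^*_p]$.

\st{Theorem 3.4} \emph{The map $\pi$ is constant on orbits. Its image $Z$ is a smooth closed subvariety of $\LC^*_p$ which meets every orbit in $\LC^*_p$ exactly once. The algebra $\AC[p^{-1}]$ is isomorphic to $K[Z]$ and is generated by $p^{-1}$ and the entries of $\pi$.}

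\pf Let $x'=u\cdot x$ with $u\in U$. The arc $u(1+tx)u^{-1}$ is equivalent to $1+tx$ and has velocity $x'$. By lemma 3.3, $C(1+tx')=C(1+tx)$. By lemma 3.2, $x'=u_0(x')u_0(x)^{-1}\cdot x$, that is, $\pi(x')=\pi(x)$.

Since $\pi(x)$ lies in the orbit of $x$, we have $\pi^2=\pi$. So $Z$ is the set of fixed points of $\pi$, and $\pi^*$ is a retraction of the algebra $K[\LC^*_p]$ onto $\AC[p^{-1}]\cong K[Z]$. A retract of a smooth algebra is finitely generated and formally smooth, hence smooth. $\Box$

\st{Proposition 3.5} \emph{Let $x\in\LC^*_p$, $G\in\AC$ and $dG(x)\neq0$. Then $\langle F,G\rangle(x)\neq0$ for some $F\in\AC[p^{-1}]$.}

\pf Choose $v\in\LC^*$ with $dG(v)\neq0$. By lemmas 3.2 and 3.3, the arcs $g=1+tx$ and $g+\theta t^2v$ over $K[\theta]$ are equivalent by means of matrices congruent to $1$ modulo $\theta$. Hence $\gamma g-gb=t^2v$ for some $\gamma=\alpha+t\beta+\ldots\in\uog[[t]]$ and $b\in\bog[[t]]$. Comparing the coefficients of $1$, $t$ and $t^2$, we get
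$$\alpha\in\uog_x,\qquad v\equiv[\beta,x]-x[\alpha,x]\pmod\bog.$$
Thus $\kappa_x(\alpha,\nabla G)=-dG(v)\neq0$.

Differentiating the identity $x=u_0(x)\cdot\pi(x)$ shows that the kernel of $d\pi$ at $x$ is contained in $[\uog,x]\bmod\bog$. The linear form $\Tr(\alpha\,\cdot)$ vanishes on this space, so it is a linear combination of the differentials of the entries of $\pi$. Therefore $\alpha\equiv\nabla F(x)\pmod{H^\perp}$ for some $F\in\AC[p^{-1}]$. $\Box$

\section*{\S 4. Algebra of invariants}

By proposition 2.4, $f_i=\prod_kz_k^{\Lambda_{ik}}$ for a lower unitriangular integer matrix $\Lambda$. This matrix can be read off directly, since $\prod_ky_{\xi_k}^{\Lambda_{ik}}$ is the leading monomial of $f_i$.

\st{Definition 4.1} Put
$$B=(b_{ik})=(\Lambda\Gamma\Lambda^{\mathsf T})^{-1}\in\mathrm{SL}_s(\mathbb Z),\qquad X_i=\prod_{k=1}^s f_k^{b_{ik}}.$$
The index $i$ and the polynomial $f_i$ are called \emph{mutable} if $b_{ii}=0$, and \emph{frozen} otherwise.

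\st{Theorem 4.2} \emph{1) The frozen $f_i$ are exactly the irreducible factors of $p$.\\
2) If $i$ is mutable, then $X_i$ takes a constant value $c_i\in\mathbb Q^*$ on the hypersurface $f_i=0$.\\
3) Every element of $\AC=K[\LC^*]^L$ is a Laurent polynomial in $f_1,\ldots,f_s$. A Laurent polynomial $F$ belongs to $\AC$ if and only if the following two conditions hold:\\
\hspace*{1em}a) no frozen $f_i$ occurs in $F$ with a negative exponent;\\
\hspace*{1em}b) for every mutable $i$ and every $d>0$, the coefficient of $f_i^{-d}$ in $F$ is divisible by $(X_i-c_i)^d$ in the ring $\CC^{(i)}=K[f_k^{\pm1}:k\neq i]$.}

\pf The $X_i$ form a basis of the group of Laurent monomials. Proposition 2.3 gives $\langle X_i,f_k\rangle=\delta_{ik}X_if_k$. In other words,
$$X_i^{-1}\langle X_i,\,\cdot\,\rangle=f_i\frac{\partial}{\partial f_i},\qquad f_k^{-1}\langle\,\cdot\,,f_k\rangle=X_k\frac{\partial}{\partial X_k}.\eqno(4.1)$$
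In particular, $\langle X_i,X_i\rangle=b_{ii}X_i^2$. By (2.3), $i$ is mutable if and only if $\wt X_i=0$. By (4.1) and lemma 3.1,
$$p=\mathrm{const}\cdot\prod_if_i^{(\chi,\,\wt X_i)}.\eqno(4.2)$$

Put $\AC^{(i)}=\AC[f_k^{-1}:k\neq i]$. Since the $f_i$ are distinct primes of $K[\LC^*]$, proposition 2.4 gives
$$\AC=\bigcap_i\AC^{(i)},\qquad\CC^{(i)}[f_i]\subset\AC^{(i)}\subset\CC^{(i)}[f_i^{\pm1}].\eqno(4.3)$$
Fix $i$, and consider the prime ideal $\pog=\CC^{(i)}\cap f_i\AC^{(i)}$ of $\CC^{(i)}$.

\smallskip\noindent{\bf Case 1}. $\pog=0$. If the lowest exponent of $f_i$ in an element of $\AC^{(i)}$ were negative, the corresponding coefficient would lie in $\pog$. Hence
$$\AC^{(i)}=\CC^{(i)}[f_i].\eqno(4.4)$$
By (4.1), $f_i$ divides $\langle F,f_i\rangle$ for every $F\in\AC$. If $f_i$ did not divide $p$, this would contradict proposition 3.5 at a generic point of the hypersurface $f_i=0$. So $f_i$ divides $p$. By (4.2), $\wt X_i\neq0$, and $i$ is frozen.

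\smallskip\noindent{\bf Case 2}. $\pog\neq0$. By (4.1) and lemma 2.2, the derivations $X_k\partial/\partial X_k$ with $k\neq i$ preserve $\AC^{(i)}$. They also preserve $f_i\AC^{(i)}$ and $\CC^{(i)}$, and hence $\pog$. So $\pog$ is spanned by their common eigenvectors. Each such eigenvector is a monomial times a Laurent polynomial in $X_i$.

A nonzero element of $\pog$ has at least two terms, and none of its terms involves $f_i$. Therefore $X_i$ does not involve $f_i$, that is, $i$ is mutable. By (4.2), $f_i$ does not divide $p$. Moreover, $\pog$ is generated by a nonzero prime ideal of $K[X_i^{\pm1}]$. Thus $\pog=(X_i-c_i)$ with $c_i\neq0$. The constant $c_i$ is rational because $f_i$ and $X_i$ are defined over $\mathbb Q$.

Put $f'_i=(X_i-c_i)/f_i\in\AC^{(i)}$. We claim that
$$\AC^{(i)}=\CC^{(i)}[f_i,f'_i].\eqno(4.5)$$
The derivation $\langle\,\cdot\,,f_i\rangle=f_iX_i\partial/\partial X_i$ preserves $\AC^{(i)}$ and $f_i\AC^{(i)}$. On the domain $\AC^{(i)}/(f_i)$ it induces a derivation which annihilates $\CC^{(i)}/\pog$ and sends $f'_i$ to $c_i\neq0$. Since the characteristic is zero, the class of $f'_i$ is transcendental over $\CC^{(i)}/\pog$.

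Let $R$ be the right-hand side of (4.5), and let $F\in\AC^{(i)}$. By (4.3) there is a least $e\geq0$ with $f_i^eF\in R$. Write
$$f_i^eF\equiv\sum_d a_d(f'_i)^d\pmod{f_iR},\qquad a_d\in\CC^{(i)}.$$
If $e>0$, the transcendence forces all the $a_d$ to lie in $\pog\subset f_iR$. This contradicts the minimality of $e$, so (4.5) holds.

\smallskip
The two cases and (4.2) prove 1) and 2). Statement 3) follows from (4.3)--(4.5). $\Box$

\st{Corollary 4.3} \emph{After the $f_k$ are rescaled by rational constants, $\AC[p^{-1}]$ is the upper cluster algebra over $K$ with initial extended cluster $f_1,\ldots,f_s$ and exchange binomials
$$\prod_{b_{ik}>0}f_k^{b_{ik}}+\prod_{b_{ik}<0}f_k^{-b_{ik}}\qquad(i\mbox{ mutable}).$$
The algebra $\AC$ consists of those of its elements which have no frozen variable in the denominator.}

\pf By (2.3), $b_{ik}+b_{ki}=(\wt X_i,\wt X_k)$, and this vanishes for mutable $i$. So the mutable rows of $B$ form a matrix of full rank with skew-symmetric principal part. Since $\det B=1$, we can rescale the $f_k$ so that all $c_i=-1$. For mutable $i$, (4.5) gives
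$$\AC^{(i)}=\CC^{(i)}[f_i^{\pm1}]\cap\CC^{(i)}[(f'_i)^{\pm1}].$$
Hence $\AC[p^{-1}]$ is the intersection of the Laurent rings of the initial cluster and of its neighbours. For a matrix of full rank, this intersection is the upper cluster algebra \cite[Corollary 1.9]{BFZ}. The last claim is condition a) of theorem 4.2. $\Box$

\st{Corollary 4.4} \emph{The equality $\AC=K[f_1,\ldots,f_s]$ holds if and only if $B$ has no zero on the diagonal. In particular, it holds if the roots of $S$ are linearly independent.}

\pf The first claim follows from (4.3)--(4.5). If $S$ is linearly independent, then no nontrivial monomial in the $z_i$ has weight zero, so every index is frozen. $\Box$

\st{Conclusion of example 1} We have
$$f_1=y_{31},\quad f_2=y_{52},\quad f_3=y_{53}y_{31}+y_{52}y_{21},\quad f_4=y_{43}y_{52}-y_{42}y_{53},$$
$$f_5=y_{64},\qquad f_6=y_{65}f_3+y_{64}(y_{43}y_{31}+y_{42}y_{21}),$$
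and $p=\pm f_1f_2f_4f_5f_6$. The only mutable index is $3$, with $X_3=f_2f_6/(f_1f_4f_5)$ and $c_3=1$. By theorem 4.2, $\AC$ is generated by $f_1,\ldots,f_6$ and $f_7=y_{65}y_{52}+y_{64}y_{42}$, subject to the single relation
$$f_3f_7=f_2f_6-f_1f_4f_5.$$

\section*{\S 5. Finite generation}

An upper cluster algebra need not be finitely generated, so a further argument is required. We use the theorem of Birkar, Cascini, Hacon and McKernan \cite[Corollary 1.1.2]{BCHM}: \emph{if $(Y,\Delta)$ is a complex projective Kawamata log terminal pair with rational boundary, then the ring $\bigoplus_{m\geq0}H^0(Y,\lfloor m(K_Y+\Delta)\rfloor)$ is finitely generated.} The hypothesis holds when $Y$ is smooth and $\Delta$ has simple normal crossings and rational coefficients in $[0,1)$.

\st{Theorem 5.1} \emph{For every regular factor $\LC$, the algebra $K[\LC^*]^L$ is finitely generated and Gorenstein, and it has rational singularities.}

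\pf a) \emph{A volume form.} Let $\bar p$ be the product of the frozen $f_i$, and put
$$\omega=\frac{df_1}{f_1}\wedge\ldots\wedge\frac{df_s}{f_s}.$$
As a product of logarithmic differentials, $\omega$ has at most simple poles on every smooth model of the field $K(\LC^*)^L$.

If $i$ is frozen, then by (4.4) the form $\omega$ has a simple pole along the divisor $f_i=0$ of $\mathrm{Spec}\,\AC^{(i)}$. Let $v_i$ be the valuation of this divisor.

If $i$ is mutable, then $X_i$ is a primitive monomial of $\CC^{(i)}$. By (4.5), $\mathrm{Spec}\,\AC^{(i)}$ is the product of a torus and the open subset $c_i+f_if'_i\neq0$ of the plane, and
$$\frac{df_i}{f_i}\wedge\frac{dX_i}{X_i}=\frac{df_i\wedge df'_i}{c_i+f_if'_i}.$$

So $\bar p\omega$ has neither zeros nor poles on any $\mathrm{Spec}\,\AC^{(i)}$. A prime ideal of height one in $\AC$ is principal, so it contains at most one of the $f_i$ and is a point of one of these open sets. In particular, $\omega$ has neither zeros nor poles on the smooth affine variety $Z=\mathrm{Spec}\,\AC[p^{-1}]$ of theorem 3.4. By theorem 4.2(1),
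$$\AC=\{F\in K[Z]:~v_i(F)\geq0\mbox{ for all frozen }i\}.\eqno(5.1)$$

b) \emph{A compactification.} The valuations $v_i$ have no centre on $Z$, because $v_i(p)>0$. Embed $Z$ as a closed subvariety of an affine space and take its projective closure. By resolution of singularities and \cite[Lemma 2.45]{KM}, a sequence of blow-ups with centres at infinity produces a smooth projective variety $Y\supset Z$ with two properties: $D=Y\setminus Z$ is a divisor with simple normal crossings, and each $v_i$ is the valuation of a component of $D$.

There is an effective ample divisor $\Theta$ with support $D$. To obtain it, start with the hyperplane at infinity, and at each blow-up subtract the exceptional divisor from a large multiple of the pull-back.

Let $D'$ be the sum of the components of $D$ that do not correspond to any $v_i$. By (5.1), $\AC=K[Y\setminus D']$. By a), the divisor $\mathrm{div}\,\omega+D$ is effective, and its support is contained in $D'$.

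c) \emph{Finite generation.} Choose a rational $\eps>0$ so small that all coefficients of $D-\eps\Theta$ lie in $(0,1)$. Then choose a rational $\delta>0$ so small that $\eps\Theta+\delta D'$ is ample. The effective divisor $N=\mathrm{div}\,\omega+D+\delta D'$ has support exactly $D'$, and
$$N\sim_{\mathbb Q}K_Y+(D-\eps\Theta)+(\eps\Theta+\delta D').$$
Replace the last summand by $\frac1rW$, where $W$ is a general member of the linear system $|r(\eps\Theta+\delta D')|$ and $r>1$ is sufficiently divisible. By Bertini's theorem, we obtain $N\sim_{\mathbb Q}K_Y+\Delta$ with $(Y,\Delta)$ Kawamata log terminal. Hence, for a suitable integer $d>0$, the ring $\bigoplus_mH^0(Y,mdN)$ is finitely generated. It maps onto
$$\bigcup_mH^0(Y,mdN)=K[Y\setminus D']=\AC.$$

d) \emph{Singularities.} The variety $\mathrm{Spec}\,\AC$ is normal, and by a) its canonical sheaf is freely generated by $\bar p\omega$. Consider a prime divisor on a resolution of $\mathrm{Spec}\,\AC$. If its image meets $Z$, then $\omega$ is regular along it. Otherwise $\bar p$ vanishes along it, while $\omega$ has at most a simple pole. So $\bar p\omega$ is regular on the resolution, and the singularities are canonical.

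Canonical singularities are rational, and rational singularities are Cohen--Macaulay \cite[Theorems 5.22 and 5.10]{KM}. Since the canonical sheaf is trivial, $\AC$ is Gorenstein. $\Box$

\section*{\S 6. Counterexample to the conjecture on extremal minors}

Let $n=9$ and $M=\{(i,j):~i\geq8,\ j\leq3\}$. Divide the indices into the blocks $\{1,2,3\}$, $\{4,5,6,7\}$, $\{8,9\}$, and consider the submatrices
$$\Phi_1=\begin{pmatrix}y_{41}&y_{42}&y_{43}\\ y_{51}&y_{52}&y_{53}\\ y_{61}&y_{62}&y_{63}\\ y_{71}&y_{72}&y_{73}\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}y_{84}&y_{85}&y_{86}&y_{87}\\ y_{94}&y_{95}&y_{96}&y_{97}\end{pmatrix}.$$
Let $\Delta_{ij}$ be the minor of $\Phi_1$ in its last two rows and the columns $i,j$. Let $\Delta'_{ij}$ be the minor of the $2\times3$ matrix $\Phi_2\Phi_1$ in the columns $i,j$. Put
$$F=\Delta_{12}\Delta'_{13}-\Delta_{13}\Delta'_{12}.$$

\st{Theorem 6.1} \emph{The polynomial $F$ is invariant. It does not belong to the algebra generated by the invariant coefficients of minors of $\Phi-\lambda1$. Consequently, \cite[Conjecture 2.6]{P} is false for every $n\geq9$.}

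\pf An element of $U$ with diagonal blocks $u_1,u_2,u_3$ acts by
$$\Phi_1\mapsto u_2\Phi_1u_1^{-1},\qquad\Phi_2\mapsto u_3\Phi_2u_2^{-1}.$$
It fixes $\Delta_{12}$ and $\Delta'_{12}$. It sends $\Delta_{13}$ to $\Delta_{13}+c\Delta_{12}$ and $\Delta'_{13}$ to $\Delta'_{13}+c\Delta'_{12}$, with the same constant $c$. So $F$ is invariant. It is nonzero, as one sees by taking $\Phi_2=(1_2~~0)$. Its weight is
$$\mu=(2,1,1\mid0,0,-1,-1\mid-1,-1).$$

Every coefficient of the minor of $\Phi-\lambda1$ with rows $I$ and columns $J$ has weight $\sum_{j\in J}\eps_j-\sum_{i\in I}\eps_i$. The first coordinate of this weight is at most $1$. Suppose that $F$ is a polynomial in homogeneous invariants whose weights have first coordinate at most $1$.

Restrict to the subspace of $\LC^*$ on which all variables outside $\Phi_1$ and $\Phi_2$ vanish. Some product $G_1\cdots G_r$ of these invariants has weight $\mu$ and nonzero restriction. The group $\mathrm{GL}_3\times\mathrm{GL}_4\times\mathrm{GL}_2$ acts on the subspace by conjugation, and the restriction of each $G_m$ is a highest weight vector for it. So the weight $\nu$ of each $G_m$ is nonincreasing within every block. These weights add up to $\mu$, which forces
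$$\nu_2=\nu_3,\quad\nu_4=\nu_5,\quad\nu_6=\nu_7,\quad\nu_8=\nu_9.$$
The coordinates of $\nu$ sum to zero. Hence $\nu_1$ is even, and so $\nu_1\leq0$ for every factor. This contradicts $\mu_1=2$.

The highest coefficients of extremal minors are invariant \cite[Theorem 2.5]{P}, so the conjecture fails for $n=9$. For $n>9$, add to $M$ all roots $(i,j)$ with $i>9$. This does not change the Lie algebra $\LC$, and the same argument applies. $\Box$

\end{document}
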